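# Half-space theorems and the maximum principle at infinity in three-manifolds with Ric ≥ −2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Ω ⊊ ℍ³ be a domain whose boundary has mean curvature at least 1 in the viscosity sense. Suppose that Ω contains an immersed surface without boundary, with |H| ≤ 1, which is proper, or parabolic, or complete with bounded curvature. We prove that Ω is a horoball and that the surface lies in a parallel horosphere. For surfaces with boundary in the same three classes we prove the maximum principle at infinity. Both results extend to three-manifolds of bounded curvature with Ric ≥ −2. We also prove a Frankel theorem for Ric > −2 that needs neither compactness nor bounded geometry.

## 1. Introduction

### Setting

Throughout, P is a complete connected Riemannian manifold and M is a connected immersed submanifold, possibly with boundary. We omit the immersion from the notation. Mean curvature is normalized so that horospheres have H = 1.

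For a surface with unit normal ν, put A = ⟨II,ν⟩ and q = |A|² + Ric(ν,ν). The Gauss equation reads q = 4H² − 2K + Ric(e₁,e₁) + Ric(e₂,e₂). So if H ≥ 1 and Ric ≥ −2, then
$$q\ge \max\{0,-2K\}.\tag{1.1}$$
Call the surface **horospherical** if A = g and Ric(ν,ν) = −2. Under these assumptions this is equivalent to q ≡ 0, and it implies K ≥ 0.

Let N be a properly immersed surface without boundary, with H ≥ 1 for a unit normal ν. A component Ω of P∖N is a **mean convex component** if, near each point of ∂Ω, it lies on the ν-side of every sheet of N through that point. We mostly use a more general notion.

**Definition.** A closed set X is an **(m,k)-barrier** if the following holds. Whenever u is smooth near p ∈ X, ∇u(p) ≠ 0, and the restriction of u to X has a local maximum at p, we have
$$\operatorname{tr}_\Pi \operatorname{Hess}u(p)\le -mk|\nabla u(p)|\quad\text{for every $m$-plane }\Pi\perp\nabla u(p).$$
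In a three-manifold, *k-barrier* means (2,k)-barrier. A connected open set Ω ≠ P is **mean convex** if P∖Ω is a 1-barrier.

A mean convex component is mean convex. Indeed, at such a maximum ∇u is a positive multiple of ν, and $0\ge\Delta_Nu=\operatorname{tr}_{TN}\operatorname{Hess}u+2H|\nabla u|$. In the same way, a properly immersed surface without boundary with |H| ≤ 1 is a (−1)-barrier.

If ∂M = ∅, then M is **parabolic** if positive superharmonic functions are constant. If ∂M ≠ ∅, then M is parabolic if $\inf_Mv=\inf_{\partial M}v$ for every bounded continuous v that is superharmonic in the interior.

### Previous results

The Euclidean models are the half-space theorems of Xavier [X], Hoffman–Meeks [HM] and Bessa–Jorge–Oliveira [BJO], and the maximum principle at infinity of Meeks–Rosenberg [MR]. For proper surfaces in ℍ³ and in warped products, see Rodríguez–Rosenberg [RR], Alías–Dajczer [AD] and Mazet [Ma]. The maximum principle at infinity of de Lima–Meeks [LM] in ℍ³ excludes the case where both mean curvatures equal 1.

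Bessa, Cruz and Pessoa [BCP] studied a surface M in a mean convex component of P∖N. In the numbering of their arXiv version, they proved the following.

- **Theorem 1.1.** For surfaces with H = 1, this situation is impossible if Ric > −2, N is *compact*, and M is complete with *bounded curvature*.
- **Theorem 1.6.** For complete surfaces with H = 1, it forces a warped product splitting if Ric ≥ −2 and dist(M,N) is *attained*.
- **Theorem 1.7.** For surfaces with H = 1 in ℍ³, it is impossible if M is complete with bounded curvature and N is *not a horosphere*.
- **Theorems 1.10, 1.12, 1.13.** If N ⊂ ℍ³ has *bounded curvature*, there are half-space theorems for parabolic M and for stochastically complete M of smaller mean curvature, and a maximum principle at infinity for *parabolic* M.

Gama, de Lira, Mari and de Medeiros [GLMM] treat the parabolic and stochastically complete cases in any codimension, and also treat varifolds. They need a uniform lower bound for the sum of the m−1 smallest principal curvatures of ∂Ω and a bounded bending condition, and they ask whether these can be removed. See also Forstnerič [F].

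Cucinotta and Mondino [CuM] extend the Croke–Kleiner splitting theorem [CK], in all dimensions, to noncompact boundaries. They assume that one boundary component is parabolic, has nonnegative Ricci curvature, and satisfies the relevant bound on its whole second fundamental form. For three-manifolds with Ric ≥ 0 they remove these assumptions.

Colding and Minicozzi [CM] recently proved that if d is the distance to a proper minimal hypersurface of ℝⁿ⁺¹, then $d^{1/n}$ is superharmonic on any minimal hypersurface disjoint from it.

### Results

**Theorem 1.** *Let P be a complete three-manifold with Ric ≥ −2 and bounded sectional curvature. Let Ω ⊂ P be mean convex and d = dist(·,P∖Ω). Let M be a surface immersed in Ω with |H| ≤ 1. Assume that M is properly immersed in P, or parabolic, or complete with bounded second fundamental form.*

*(a) If ∂M ≠ ∅, then dist(M,∂Ω) = dist(∂M,∂Ω).*

*(b) If ∂M = ∅, then d is a constant l > 0 on M, and M is horospherical. The map $\Psi(x,s)=\exp_x(-(l-s)\vec H)$ is a local isometry*
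$$\big(M\times[0,l],\ ds^2+e^{2(l-s)}g_M\big)\longrightarrow P,\qquad d\circ\Psi=s.$$

*For properly immersed M, part (b) holds without any bound on the sectional curvature.*

**Corollary 2.** *If P = ℍ³ and ∂M = ∅, then Ω is a horoball and M lies in a horosphere parallel to ∂Ω.*

Say that M has *locally bounded curvature* if its second fundamental form is bounded on the preimage of each compact subset of P. Proper immersions have this property.

**Theorem 3.** *Let P be any complete three-manifold with Ric ≥ −2. Let N be properly immersed with H ≥ 1, and let Ω be a mean convex component of P∖N. Suppose that Ω contains an immersed surface M without boundary, with |H| ≤ 1, which is parabolic, or complete with locally bounded curvature. Then some component of N is horospherical. In particular, no such M exists if Ric > −2.*

**Theorem 4.** *Let 2 ≤ m < dim P and k,Λ ≥ 0. Suppose that for all orthonormal e₀,…,eₘ,*
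$$\sum_{i=1}^{m}\big(\sec(e_0,e_i)+k^2\big)\ge0,\qquad \sum_{i=1}^{m-1}\big(\sec(e_0,e_i)+k^2\big)\ge-\Lambda .$$
*There is a continuous strictly increasing function F on [0,∞), depending only on m, k, Λ, with F(0) = 0 and the following property. If X is a nonempty (m,k)-barrier and d = dist(·,X), then F(d) is superharmonic on every m-manifold M immersed in P∖X with |H| ≤ k.*

*Hence, if M is parabolic, then d is constant on M when ∂M = ∅, and $\inf_Md=\inf_{\partial M}d$ otherwise. If ∂M = ∅ and sup|H| < k, then M is stochastically incomplete.*

To my knowledge, the following points are new.

1. Theorem 3 removes the compactness of N from [BCP, Theorem 1.1], weakens the curvature bound on M to a local one, and adds parabolic M.
2. Corollary 2 covers the horosphere case excluded from [BCP, Theorem 1.7]. That case is the hyperbolic analogue of Xavier's theorem. The corollary also removes the curvature bound on N from [BCP, Theorem 1.10].
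3. Theorem 1(a) gives the maximum principle at infinity at the critical value H = 1 for proper surfaces and for surfaces of bounded curvature, without assuming parabolicity.
4. Theorem 1(b) gives a splitting without assuming that the distance is attained. For proper M it assumes nothing about the conformal type or the curvature of either surface beyond the mean curvature bounds.
5. Theorem 4 extends the inequality of [CM] to curved spaces, nonzero mean curvature, any codimension and nonsmooth barriers. For smooth submanifolds it removes the two auxiliary hypotheses of [GLMM].

We follow the classical strategy of placing a stable surface between M and ∂Ω [HM, MR, BJO]. We do this with μ-bubbles [Gro], whose use in this setting was suggested in [CuM]. The main new tools are a parabolicity theorem for incomplete stable surfaces (Proposition 3.2) and, for nonproper M, working in an abstract tubular neighbourhood in which M becomes proper.

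We often use the classical **tangency principle**: if a surface with |H| ≤ 1 touches a surface with H ≥ 1 from the ν-side, the two coincide near the contact point.

## 2. Distance from a barrier

Let X be an (m,k)-barrier, with k ∈ ℝ. Let γ:[0,r]→P, r > 0, be a unit speed geodesic from p ∈ X to an interior point x of an m-dimensional M. A smooth function ζ on M near x is **admissible** for γ if ζ(x) = r and every path C¹-close to γ, from X to a point x′ ∈ M near x, has length at least ζ(x′).

For example, if ζ touches dist(·,X) from below at x, then it is admissible for any shortest segment from X to x. The lemmas of this section use only a neighbourhood of γ in the ambient manifold.

Write $I(V)=\int_0^r\big(|(V^\perp)'|^2-\langle R(V,\gamma')\gamma',V\rangle\big)ds$.

**Lemma 2.1.** *Let ζ be admissible and put B = Hess ζ − ⟨II,γ′(r)⟩ at x. Then ∇ζ(x) is the tangential part of γ′(r). If V₁,…,Vₘ are fields along γ that are orthonormal and normal to γ at p, and tangent to M at x, then*
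$$\sum_i B(V_i(r),V_i(r))\le-mk+\sum_iI(V_i).\tag{2.1}$$

*Proof.* The first claim is the first variation formula with p fixed.

Choose linear maps $T(s):T_pP\to T_{\gamma(s)}P$, smooth in s, such that T(0) is the identity, T(r) takes values in $T_xM$, and $T(s)V_i(0)=V_i(s)$. For small $v\in T_pP$, choose a smooth family of paths $\Gamma_v$ from $\exp_pv$ to $\exp^M_x(T(r)v)$, with $\Gamma_0=\gamma$ and variation fields T(s)v. Set
$$u(\exp_pv)=\zeta\big(\exp_x^M(T(r)v)\big)-\operatorname{Length}(\Gamma_v).$$
Then u ≤ 0 on X and u(p) = 0. The first variation formula gives ∇u(p) = γ′(0). The second gives
$$\operatorname{Hess}u(V_i(0),V_i(0))=B(V_i(r),V_i(r))-I(V_i).$$
Now apply the definition of a barrier. ∎

Put $c=\sqrt{1-|\nabla\zeta|^2}$, the length of the normal part of γ′(r). Choose an orthonormal basis $e_1,\dots,e_{m-1},\tau$ of $T_xM$ with ∇ζ = |∇ζ|τ. Then $\tau=c\,e_m+|\nabla\zeta|\gamma'(r)$, where $e_1,\dots,e_m,\gamma'(r)$ are orthonormal. Extend the $e_i$ by parallel transport and put $K_i=\sec(\gamma',e_i)$. For a function b with b(0) = 1, integration by parts gives
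$$I(e^{-ks}b\,e_i)=k-ke^{-2kr}b(r)^2+\int_0^re^{-2ks}\big(b'^2-(K_i+k^2)b^2\big)ds.\tag{2.2}$$

**Proof of Theorem 4.** Let ζ touch d from below at x, and let r = d(x). Set
$$\alpha=\frac{1-c}{m-1+c},\qquad b_i=1+\frac{\alpha s}{r}\quad(i<m),\qquad b_m=1-\frac{(m-1)\alpha s}{r}.$$
Then $b_m(r)=c(1+\alpha)$ and α/(1+α) = (1−c)/m. Take $V_i=e^{-ks}b_ie_i$. Add to $V_m$ a multiple of γ′, vanishing at s = 0, so that $V_m(r)=e^{-kr}(1+\alpha)\tau$. This does not change $I(V_m)$.

We have $\sum b_i'^2=m(m-1)\alpha^2/r^2$. The curvature hypotheses give
$$\sum_i(K_i+k^2)b_i^2\ge-\Lambda(b_1^2-b_m^2)\ge-\Lambda(1+\alpha)^2(1-c^2).$$
Insert these in (2.1) and (2.2), divide by $e^{-2kr}(1+\alpha)^2$, and use (1−c)² ≤ 1−c² = |∇ζ|². We obtain
$$\Delta\zeta\le mc|H|-k(m-1+c^2)+\beta(r)|\nabla\zeta|^2,$$
where
$$\beta(r)=\Big(\frac{m-1}{mr^2}+\Lambda\Big)\int_0^re^{2ks}ds.$$
Moreover,
$$mc|H|-k(m-1+c^2)=-mc(k-|H|)-k(1-c)(m-1-c)\le0.\tag{2.3}$$

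As r → 0 we have β(r) = (m−1)/(mr) + O(1). Therefore
$$F(r)=\int_0^r\exp\Big(-\int_1^t\beta\Big)dt$$
is finite, and F″ = −βF′. It follows that ΔF(ζ) ≤ 0 at x. So F(d) is superharmonic in the viscosity sense, which for continuous functions is the usual sense. The parabolic statements follow by truncating F(d) from above.

If sup|H| < k, then (2.3) is at most −c₀ for a constant c₀ > 0, and ΔF(d) ≤ −c₀F′(d). Let $l=\inf_Md$. The bounded nonzero function $u=(F(l+1)-F(d))_+$ then satisfies Δu ≥ λu for some λ > 0. Hence M is stochastically incomplete [Gri, §6]. ∎

From now until Section 7, the ambient dimension is three, m = 2, k = ±1 and Ric ≥ −2.

**Lemma 2.2.** *If the constant r is admissible, then $\langle\vec H,\gamma'(r)\rangle\ge k$. Suppose that at every point of M there is such a geodesic, of the same length r, for which equality holds. Then $(x,s)\mapsto\exp_x(-(r-s)k\vec H)$ is a local isometry from*
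$$\big(M\times[0,r],\ ds^2+e^{2k(r-s)}g_M\big),$$
*and all the slices are horospherical.*

*Proof.* Here γ′(r) is normal to M. By (2.1), the functional
$$J=\sum_i\big(I(V_i)+\langle II(V_i(r),V_i(r)),\gamma'(r)\rangle\big)-2k$$
is nonnegative on normal fields with $V_i(0)=e_i$. For $V_i=e^{-ks}e_i$, formula (2.2) gives
$$J=2e^{-2kr}\big(\langle\vec H,\gamma'(r)\rangle-k\big)-\int_0^re^{-2ks}\big(\operatorname{Ric}(\gamma',\gamma')+2\big)ds.$$
This proves the inequality.

In the equality case these fields minimize J. So they are Jacobi fields and satisfy the natural boundary condition, which says that ⟨II,γ′(r)⟩ = kg. They are therefore the variation fields of the normal geodesics of M. This gives the stated metric. ∎

**Lemma 2.3.** *Let Σ be a complete connected horospherical surface without boundary. Let f:Σ→(0,∞) be continuous, and let inf f < a ≤ ∞. Suppose that each y with f(y) < a is the endpoint of a geodesic γ from X, of length r = f(y), for which all smooth functions touching f from below at y are admissible. Suppose also that either*

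- *X is a 1-barrier, or*
- *X is a (−1)-barrier and these geodesics satisfy ⟨γ′(r),ν⟩ ≤ 0.*

*Then f is constant.*

*Proof.* Let ζ touch f from below at such a point, with |∇ζ| < 1. Use $V_i=e^{-ks}e_i$ in (2.1), adding a multiple of γ′ to V₂ so that $V_2(r)=e^{-kr}\tau/c$. Since II = gν, we get
$$Q\zeta:=\operatorname{Hess}\zeta(e_1,e_1)+c^{-2}\operatorname{Hess}\zeta(\tau,\tau)\le-2k+\langle\nu,\gamma'(r)\rangle(1+c^{-2}).$$
The right side is at most (1−c)²/c in the first case, and equals −(1−c)²/c in the second. In both cases
$$Q\zeta\le|\nabla\zeta|^4/c^2.\tag{2.4}$$

Put $\bar f=\min\{f,a\}$. Fix y₁ ∈ Σ and r₀ > 0, and let ρ be the intrinsic distance from y₁. For 0 < δ < min{1,r₀} set
$$\zeta=\min_{\rho\le r_0}\bar f-\delta\log(\rho/r_0).$$
Suppose that $\bar f-\zeta$ is negative somewhere on {ρ ≥ r₀}. Then it has a negative minimum at a point where ρ > r₀ and f < a. Since K ≥ 0, we have Δρ ≤ 1/ρ, and so at that point
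$$Q\zeta\ge\frac{\delta}{\rho^2}\Big(\frac1{c^2}-1\Big)=\frac{|\nabla\zeta|^4}{\delta c^2}.$$
This contradicts (2.4). At a cut point we use Calabi's upper support functions for ρ, which is possible because the contradiction is strict.

Thus $\bar f\ge\zeta$ on {ρ ≥ r₀}. Letting δ → 0 and then r₀ → 0 gives $\bar f\ge\bar f(y_1)$ everywhere. Since y₁ is arbitrary and inf f < a, the function f is constant. ∎

## 3. Stable surfaces

A surface with H ≥ 1 is **stable** if ∫qη² ≤ ∫|∇η|² for all compactly supported η. We use the following published facts.

- Such an inequality is equivalent to the existence of a positive solution of (Δ+q)u ≤ 0, so it passes to coverings. No complete conformal metric on the disc satisfies −∫Kη² ≤ ∫|∇η|² for all compactly supported η [FS].
- Let Σ be a two-sided stable surface of constant mean curvature in a complete three-manifold with |sec| ≤ Λ. If the closed intrinsic r-ball about y is compact and misses ∂Σ, then |A|(y) ≤ C(r,Λ) [RST].

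The next lemma is well known.

**Lemma 3.1.** *A complete stable surface without boundary with H ≥ 1 is parabolic and horospherical.*

*Proof.* By (1.1) and [FS], its universal cover is conformally the plane or the sphere. Cutoff functions with energy tending to zero give q ≡ 0. ∎

We need a substitute for incomplete surfaces.

**Proposition 3.2.** *Let W be a connected Riemannian surface without boundary, not necessarily complete. Suppose that a smooth function q ≥ max{0,−K} satisfies ∫qη² ≤ ∫|∇η|² for all compactly supported η. Let v ≥ 0 be continuous and superharmonic. Suppose there are a > inf v and r,κ > 0 such that, about every point of {v < a}, the closed r-ball is compact and has K ≥ −κ. Then v is constant.*

*Proof.* The hypotheses pass to the universal cover. If it is conformally the plane or the sphere, we are done. So assume $g=e^{2\omega}g_0$, where g₀ is the metric of the hyperbolic plane. With $V=qe^{2\omega}\ge0$ we have
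$$\Delta_0\omega=-1-Ke^{2\omega}\le-1+V,\qquad \int V\eta^2\,dA_0\le\int|\nabla\eta|_0^2\,dA_0.\tag{3.1}$$

*Step 1: ω ≥ −C on {v < a}.* This is the Ahlfors–Schwarz argument. Let ρ be the g-distance from a point of {v < a}. At a maximum of $(r^2-\rho^2)e^{-\omega}$ on the r-ball, Laplacian comparison and Calabi's trick give
$$e^{-2\omega}+K=-\Delta\omega\le-\Delta\log(r^2-\rho^2)\le\frac{C(r,\kappa)}{(r^2-\rho^2)^2}.$$
So that maximum is bounded in terms of r and κ. This bounds $e^{-\omega}$ at the centre.

*Step 2: there is a smooth w ≥ ω with Δ₀w ≤ −1/2.* The bottom of the spectrum of the hyperbolic plane is 1/4. So there is a smooth radial η of compact support with ∫η² = 1 and ∫|∇η|² ≤ 1/2. Define
$$G(s)=\int_s^\infty\frac{1-\int_{B_t}\eta^2\,dA_0}{2\pi\sinh t}\,dt .$$
This radial kernel is nonnegative, has compact support, and satisfies Δ₀G = η² − δ₀, where δ₀ is the Dirac mass. Let ∗ denote convolution with a radial kernel. The inequality in (3.1), applied to the translates of η, gives η²∗V ≤ 1/2 everywhere. Hence w = ω + G∗V satisfies
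$$\Delta_0w\le(-1+V)+(\eta^2*V-V)\le-\tfrac12 .$$

*Step 3.* Fix x₀ with v(x₀) < a, and choose δ > 0 with v(x₀) + δw(x₀) < a − δC. Let χ = log cosh dist₀(x₀,·), so that Δ₀χ ≤ 2. Consider v + δ(w + χ/8) on the closure of {v < a}. It tends to +∞ at infinity, and it is at least a − δC on the boundary. So it has an interior minimum. This is impossible, because v is superharmonic and Δ₀(w + χ/8) ≤ −1/4. ∎

## 4. A stable surface between two barriers

**Proposition 4.1.** *Let O be a three-manifold with Ric ≥ −2, not necessarily complete. Let X be a 1-barrier and Y a (−1)-barrier in O, nonempty and disjoint. Let M be an immersed surface with image in Y. Then there are a three-manifold E with smooth boundary and a proper local isometry π:E→O such that:*

*(i) ∂E has H = 1 for the inner normal ν and is stable. Locally it is a smooth limit of surfaces with H = 1 that are disjoint from X.*

*(ii) π(int E) is disjoint from X and from π(∂E).*

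*(iii) The immersion of M lifts to E.*

*Proof.* **Step 1: a bounded region.** Take large open sets G ⋐ G′ ⋐ G″ ⋐ O. Embed a neighbourhood of $\overline{G''}$ isometrically in a closed manifold Ô. Let d₋ and d₊ be the distances in Ô from $X\cap\overline{G''}$ and $Y\cap\overline{G''}$. Choose δ > 0 such that these two sets are more than 5δ apart and the δ-neighbourhood of G′ lies in G″.

Choose smooth compact neighbourhoods $D_\pm\subset\{d_\pm<\delta\}$ of $\{d_\pm=0\}$. Choose smooth functions $\mu_\pm\ge0$ whose zero sets are exactly
$$\{d_\pm\ge2\delta\}\cup\big(\overline G\cap\{d_\pm\ge\delta\}\big).$$
For large T put μ = 2 + T(μ₊ − μ₋), and minimize
$$\operatorname{Per}(U)-\int_U\mu\qquad\text{among sets with }D_+\subset U\subset\hat O\setminus D_-.$$

Near $\partial D_\pm$, the function ±μ exceeds the absolute value of the divergence of the unit normal field of the parallel surfaces. By the divergence theorem, adding a fixed thin collar of D₊ to U and removing one of D₋ does not increase the functional. The direct method and interior regularity therefore give a minimizer U whose boundary S is a smooth closed surface disjoint from $D_\pm$. It satisfies 2H = μ for the inner normal ν.

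We claim that $d_\pm\ge\delta$ on S if T is large. Suppose that d₋ attains a minimum r < δ on S, at a point y. The corresponding shortest segment γ stays outside U until it reaches y. So γ′(r) = ν, and the constant r is admissible.

- If y ∈ G′, then γ lies in G″ and Lemma 2.2 gives H(y) ≥ 1. But μ(y) < 2.
- If y ∉ G′, Laplacian comparison for the distance from γ(0) gives H(y) ≥ −C. Here C is independent of T, because y ∉ D₋ bounds r from below. But μ → −∞ uniformly on {d₋ ≤ δ}∖G′ as T → ∞.

For d₊ we have γ′(r) = −ν. The same two arguments give H(y) ≤ 1 and H(y) ≤ C respectively, again contradicting 2H = μ. This proves the claim.

Consequently $\mu_\pm=0$ along S∩G, so μ = 2 and ∇μ = 0 there. The variation formulas show that S∩G has H = 1 and is stable.

**Step 2: the limit.** Apply Step 1 to an exhaustion $G_j$ of O, obtaining $U_j$ and $S_j$. On each compact subset of O, the surfaces $S_j$ have uniformly bounded second fundamental forms for large j. This follows from [RST], applied in a fixed closed manifold containing a neighbourhood of that set. Elliptic regularity bounds all higher derivatives. So the sheets of $S_j$ that meet a very small ball are disjoint graphs over a common disc of fixed radius.

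Two consecutive sheets that enclose a part of $U_j$ cannot come arbitrarily close to each other. Otherwise they would subconverge to two tangent graphs, the lower with H = 1 and the upper with H = −1 for the upward normal. This violates the second derivative test.

Since the regions between sheets alternate between $U_j$ and its complement, O has a countable cover by small neighbourhoods in each of which $U_j$, for large j, has one of four forms:

- the empty set;
- the whole neighbourhood;
- one side of a graph;
- the two outer sides of two disjoint graphs.

Pass to a diagonal subsequence along which the forms are fixed and the graphs converge smoothly. The limiting closed pieces glue to a manifold E with boundary, each limit graph being attached only to its own side. Two boundary sheets may touch in O, but they remain distinct in E. The natural map π is a proper local isometry, and (i) and (ii) follow from the construction.

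Finally, each sufficiently small connected open subset of M lies in one local piece of $U_j$. Take a countable cover of M by such sets, and a further subsequence along which these choices are eventually fixed. This defines the lift in (iii). ∎

By (ii) and properness, a path from a point of π(E) to X lifts to E until it first meets ∂E, and it must meet ∂E.

## 5. Proofs of Theorem 1 and Corollary 2

Put $l=\inf_Md$ and $L=\inf_{\partial M}d$, with L = ∞ if ∂M = ∅. It suffices to prove:
$$\text{if } l<L,\text{ then } d \text{ is constant on } M.\tag{5.1}$$
Indeed, (a) follows at once. In case (b), Lemma 2.2 gives $\langle\vec H,\gamma'(l)\rangle\ge1$ for every shortest segment from P∖Ω to M. Equality holds because |H| ≤ 1, so the same lemma gives the splitting.

For parabolic M, (5.1) follows from Theorem 4. Assume from now on that l < L.

### 5.1. Proper surfaces

Let O = {d < L} and X = P∖Ω. Let M′ be a component of the part of M lying in O. It has no boundary and is properly immersed in O, so its image Y is a (−1)-barrier. Apply Proposition 4.1 and regard M′ as properly immersed in E.

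**Step 1: every component Σ of ∂E is complete and horospherical.** If L = ∞, then Σ is properly immersed in P and Lemma 3.1 applies.

Let L < ∞. By Theorem 4 and Proposition 4.1(i), F(d) is superharmonic on Σ. Choose L′ with $\inf_\Sigma d<L'<L$. About each point of Σ where d < L′, the closed intrinsic ball of radius (L−L′)/2 is compact. By [RST], the curvature is uniformly bounded on the concentric balls of half that radius. Proposition 3.2 shows that d equals a constant $d_\Sigma<L$ on Σ. So Σ is properly immersed in P, and Lemma 3.1 applies again.

In particular ∂E is strictly convex.

**Step 2: M′ = M, and M is horospherical.** If M′ meets ∂E, the tangency principle shows that M′ lies in a component Σ, so it is horospherical. If L < ∞, then $d=d_\Sigma<L$ on M′, so M′ is also closed in M and M′ = M. If L = ∞, then M′ = M by definition.

Suppose instead that M′ ⊂ int E. Lift a shortest segment from a point x ∈ M′ to X until it first meets ∂E, at a point y₀ of a component Σ. On Σ let $f=\operatorname{dist}_E(\cdot,M')>0$. Put $a=L-d_\Sigma$, or a = ∞ if L = ∞. Then f(y₀) ≤ d(x) − d(y₀) < a.

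If f(y) < a, nearly shortest paths from M′ to y stay in a compact subset of E. So a shortest path γ exists. By strict convexity it is a geodesic that meets ∂E only at y, and its final velocity satisfies ⟨γ′,ν⟩ < 0. Lemma 2.3, applied in E to the (−1)-barrier M′, shows that f is a constant r < a.

Lemma 2.2 with k = −1 now shows that $(y,t)\mapsto\exp_y(t\nu)$ is a local isometry from $(\Sigma\times[0,r],\,dt^2+e^{-2t}g_\Sigma)$. Its last slice $\Sigma_r$ is horospherical.

The set of points of M′ at distance r from Σ is nonempty and closed. At such a point the distance is attained, by the same compactness argument, along a normal geodesic. So M′ touches $\Sigma_r$ there from the side t ≥ r. By the tangency principle the set is also open. Hence M′ lies in $\Sigma_r$ and is horospherical. If L < ∞, then $d\le d_\Sigma+r<L$ on M′. As before, M′ = M.

**Step 3.** Now M is complete and horospherical, without boundary. Lemma 2.3, applied to the 1-barrier X and f = d, proves (5.1).

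The global bound on the sectional curvature was used only when L < ∞. This proves the last sentence of Theorem 1.

### 5.2. Surfaces of bounded curvature

Suppose that d is not constant on M. By Theorem 4 and the strong minimum principle, d > l on M.

The set {d ≤ l} is a 1-barrier. For l = 0 this is the hypothesis. For l > 0, let u be a test function at p as in the definition of a barrier. Then d(p) = l, and d ≥ l on the level surface of u near p. A shortest segment from P∖Ω to p arrives with velocity ∇u/|∇u|. Lemma 2.2, applied to that level surface, gives the required inequality.

**The tube.** Let O be the bundle of normal vectors to int M of length σ < ε. By the curvature bounds on M and P, we can choose ε > 0, with 3ε < L − l, so that the following hold.

- The normal exponential map O→P is a local diffeomorphism. We give O the pulled-back metric and also write d for the pullback of d.
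- On {σ > 0}, the Hessian of σ is bounded.
- The projection from each level set of σ to M changes lengths by a factor between 1/2 and 2.

The Riccati equation, together with |H| ≤ 1 and Ric ≥ −2, gives Δσ ≤ 2 on {σ > 0}. Since M is complete, the closed (ε/4)-ball in O about any point of
$$O_0=\{\sigma<\varepsilon/2,\ d<l+\varepsilon/2\}$$
is compact.

The zero section Y is *properly* embedded in O and is disjoint from X = {d ≤ l} ⊂ O. For small η > 0, take x ∈ M with d(x) < l + η, and lift to O a shortest segment from x to {d ≤ l}. This shows that X contains a point $p_\eta$ with σ < η. Apply Proposition 4.1 to X and Y.

If the lifted zero section meets ∂E, it lies in ∂E by the tangency principle. Then int M is stable with H = 1, and Proposition 3.2 makes F(d) constant on M, a contradiction. So the zero section lifts into int E, and σ > 0 on ∂E by (ii).

Lift the fibre segment from the zero section to $p_\eta$ until it first meets ∂E, at a point y₀. Then
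$$\sigma(y_0)<\eta,\qquad d(y_0)<l+\eta,\qquad\langle\nu,\nabla\sigma\rangle(y_0)\le0 .$$

**Two superharmonic functions.** By (i) and Theorem 4, the function v₁ = F(d) − F(l) is nonnegative and superharmonic on ∂E.

By [RST], ∂E has uniformly bounded second fundamental form on the intrinsic (ε/8)-balls centred at points over O₀. On these balls σ is a positive function with bounded Hessian. Taylor's formula gives $|\nabla^{\partial E}\sigma|^2\le C\sigma$ at their centres. So there is ε₁ ∈ (0,ε/2), independent of η, such that $|\nabla^{\partial E}\sigma|<1$ on
$$\partial E\cap\{\sigma<\varepsilon_1,\ d<l+\varepsilon_1\}.$$
For η < ε₁, let W be the component of this set containing y₀. On W the function ⟨ν,∇σ⟩ does not vanish, so it equals $-\sqrt{1-|\nabla^W\sigma|^2}$. Using Hess σ(∇σ,·) = 0, we get
$$\Delta_W\sigma=\Delta\sigma-\operatorname{Hess}\sigma(\nu,\nu)+2\langle\nu,\nabla\sigma\rangle\le C_1|\nabla^W\sigma|^2,$$
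with C₁ > 0 independent of η. Thus $v_2=1-e^{-C_1\sigma}$ is positive and superharmonic on W.

**Conclusion.** Put v = v₁ + v₂. Choose a > 0, independent of η, such that v < a forces σ < ε₁/2 and d < l + ε₁/2. About points where v < a, the closed (ε₁/4)-balls of W are compact and have uniformly bounded curvature. For small η we have v(y₀) < a. By Proposition 3.2, v is constant.

Hence every point of W is the centre of a compact ball of fixed radius, and W is complete. By Lemma 3.1 it is parabolic, so v₂ and σ are constant on W. The projection W→int M is therefore a local diffeomorphism, and the pulled-back metric is uniformly equivalent to that of W. This metric is then complete and parabolic. Completeness makes the projection a covering map. Parabolicity makes the pullback of the positive superharmonic function F(d) on M constant. So d is constant on M, a contradiction. This proves Theorem 1. ∎

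### 5.3. Proof of Corollary 2

By Theorem 1, M lies in a horosphere. Its image is the whole horosphere if M is complete. Its image is dense if M is parabolic, since otherwise M would carry a nonconstant bounded harmonic function.

Choose a Busemann function t with M ⊂ {t = l} and $\nabla t=\vec H$ along M. By Theorem 1(b), the set X = ℍ³∖Ω contains {t = 0} and misses {0 < t < 2l}. As Ω is connected, Ω ⊂ {t > 0}.

The set X′ = X∩{t ≥ 2l} is open and closed in X, so it is a 1-barrier. Suppose it is nonempty. By Lemmas 2.3 and 2.2, shortest segments from X′ to points of the horosphere {t = l} arrive with velocity ∇t. Such segments start in {t < l}, which is absurd. Hence Ω = {t > 0}. ∎

## 6. Proof of Theorem 3

Let Z be the closure of the image of M.

### Case 1: Z is disjoint from ∂Ω

We first show that Z is a (−1)-barrier. Suppose that a test function u violates the definition at p. Replace u by $e^{\lambda u}-\operatorname{dist}(p,\cdot)^4$, with λ large, and subtract a constant. On a small closed ball B about p we then have u(p) = 0, u < 0 on (Z∩B)∖{p}, and
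$$\operatorname{tr}_\Pi\operatorname{Hess}u\ge2|\nabla u|+c_0\quad\text{for all 2-planes }\Pi,$$
with c₀ > 0. So $\Delta_Mu\ge c_0$ on the preimage of B.

If M is parabolic, take ε > 0 small and extend $(u+\varepsilon)_+$ by zero outside the preimage of B. This is a bounded nonconstant subharmonic function, a contradiction.

If M is complete with locally bounded curvature, take points $x_i\in M$ whose images tend to p. The intrinsic balls $B_r(x_i)$ of a fixed small radius map into B. For fixed ε > 0 and large i, the function $u-\varepsilon\operatorname{dist}_M(x_i,\cdot)^2$ has an interior maximum on $B_r(x_i)$. Laplacian comparison gives c₀ ≤ Cε, which is false for small ε.

Now apply Proposition 4.1 with O = P, X = P∖Ω and Y = Z. With Lemma 3.1, it gives a properly immersed horospherical surface Σ in the closure of Ω. If Σ meets ∂Ω, the tangency principle shows that it lies in ∂Ω. Otherwise Theorem 1(b), for proper surfaces, gives a parallel complete horospherical surface in ∂Ω.

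In both cases ∂Ω contains a complete horospherical surface Σ′. By the tangency principle, every sheet of N through a point of Σ′ coincides with Σ′ near that point. So the fibre product $\Sigma'\times_PN$ maps to Σ′ by a proper local isometry, and it is complete. It therefore covers some components of N, and these are horospherical.

### Case 2: Z meets ∂Ω

Replace N by the universal cover of a component through a point of Z∩∂Ω, and let y₀ ∈ N lie over that point. By Lemma 3.1 it suffices to show that N is stable.

Suppose it is not. Then there is a smooth compact disc D ⊂ N, with y₀ in its interior, whose first Dirichlet eigenfunction satisfies
$$\Delta_N\psi+q\psi=\lambda\psi,\qquad\lambda>0,\qquad0<\psi\le1\ \text{ in int }D.$$
If N is a sphere, obtain D by removing a sufficiently small disc.

Put h = θ log ψ, with θ > 1 close to 1. Since ∇ψ ≠ 0 on ∂D, there is c₀ > 0 with
$$\Delta_Nh+|\nabla^Nh|^2+q=\theta\lambda-(\theta-1)q+\theta(\theta-1)\frac{|\nabla\psi|^2}{\psi^2}\ge\frac{c_0}{\psi^2}.\tag{6.1}$$

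Let D′ be a slightly larger open disc. For small ε₀, the map $\Phi(y,t)=\exp_y(t\nu)$ is a local diffeomorphism of bounded multiplicity on D′×(−ε₀,ε₀). Consider the surface
$$\tilde M=\{(x,y,t)\in M\times D'\times(0,\varepsilon_0):\ x\text{ has image }\Phi(y,t)\}.$$
It maps to M by a local isometry of bounded multiplicity. It contains points with (y,t) → (y₀,0), because Ω lies on the ν-side of N near y₀.

**A strict supersolution.** Operators without subscripts now refer to $\tilde M$. Put a = |∇t|. This is also the length of the component orthogonal to $\partial_t$ of a unit normal to $\tilde M$.

The Riccati equation gives $\Delta_Pt\le-2-qt+Ct^2$, with q evaluated at y. Since $\operatorname{Hess}_Pt(\partial_t,\cdot)=0$ and |H| ≤ 1,
$$\Delta t\le-qt+C(t^2+a^2).\tag{6.2}$$
Extend h to be independent of t. Then $\operatorname{Hess}_Ph(\partial_t,\partial_t)=0$ and $|\nabla_Ph|^2+|\operatorname{Hess}_Ph|\le C\psi^{-2}$. So over int D,
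$$\Delta h+|\nabla h|^2=\Delta_Nh+|\nabla^Nh|^2+O\big((t+a)\psi^{-2}\big).$$
For w = log t − h, these estimates and (6.1) give
$$\Delta w+2\langle\nabla h,\nabla w\rangle+|\nabla w|^2=\frac{\Delta t}{t}-\Delta h-|\nabla h|^2\le-\frac{c_0}{\psi^2}+C\frac{t+a}{\psi^2}+C\frac{a^2}{t}.$$

On the nonempty set $U=\{w<\log\varepsilon\}$ we have t ≤ εψ and a ≤ t(|∇w| + C/ψ). So the last two terms above are at most Cε(ψ⁻² + |∇w|²), with C independent of ε. Fix ε < ε₀ sufficiently small. Then $u=e^{w/2}$ satisfies
$$\operatorname{div}(e^{2h}\nabla u)<0\qquad\text{on }U=\{u<\sqrt\varepsilon\}.\tag{6.3}$$

**If M is parabolic.** Let χ be a smooth function of compact support on M, pulled back to $\tilde M$. Since M is disjoint from N, the function t has a positive lower bound over the support of χ. The same then holds for ψ on the part of U over that support. Hence $\chi^2(\sqrt\varepsilon-u)_+$ has compact support in the part of $\tilde M$ over int D.

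Multiply (6.3) by this function, integrate by parts, and use the Cauchy–Schwarz inequality. Since $e^{2h}\le1$,
$$\int_Ue^{2h}\chi^2|\nabla u|^2\le4\varepsilon\int_{\tilde M}|\nabla\chi|^2\le C\int_M|\nabla\chi|^2 .$$
By parabolicity we can let χ → 1 locally uniformly with energy tending to zero. So ∇u = 0 on U, contradicting (6.3).

**If M is complete with locally bounded curvature.** Start at a point of $\tilde M$ over D with t small. Geodesics of M of a fixed short length lift from that point, and they never reach t = 0. The Hessian of t along them is bounded, so a² ≤ Ct. Hence the sheet through that point is the graph of a positive function, with a uniform C² bound, over a disc of fixed radius in N. By (6.2), it satisfies Δt ≤ Ct.

Consider a sequence of these graphs whose heights at the centres tend to zero. Any C¹ limit is a nonnegative weak solution of Δt ≤ Ct, for a Lipschitz metric, and it vanishes at the centre. By the strong maximum principle it vanishes identically. So the heights tend to zero uniformly.

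Now start from points of $\tilde M$ with (y,t) → (y₀,0), and continue the sheets through a fixed finite cover of D by small discs. Since D is simply connected, we obtain sheets of $\tilde M$ that are graphs of positive functions over all of D and converge to D×{0}. On each of them u → ∞ at ∂D, while the values of u over y₀ tend to zero. So on one of them u has an interior minimum smaller than √ε. This contradicts (6.3). ∎

## 7. Sharpness

In the upper half-space model, a Euclidean minimal hypersurface has hyperbolic mean curvature |H| ≤ 1. If it lies in the slab $\{1<x_{n+1}<2\}$, then it lies in a horoball, and its two induced metrics are conformal and uniformly equivalent. This gives the first two examples below, which have variable mean curvature.

**Dimension.** For n ≥ 3 the catenoid in ℝⁿ⁺¹ lies in a slab. So the proper and bounded curvature cases of Corollary 2 fail in ℍⁿ⁺¹.

**Parabolicity cannot be replaced by stochastic completeness, even for complete surfaces.** We adjust the construction of Jorge and Xavier [JX]. For h holomorphic on the unit disc, the Weierstrass data $(e^h,dz)$ define a minimal immersion with third coordinate Re z and metric cosh²(Re h)|dz|². Choose radii 0 < r₁ < r₁′ < r₂ < r₂′ < ⋯ tending to 1, and put
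$$K_j=\{r_j\le|z|\le r_j',\ |\arg((-1)^jz)|\ge2^{-j}\}.$$
Planar Brownian motion from 0 first hits each circle |z| = const at a uniformly distributed point. So there are $\tau_j>0$ such that, with probability at least $1-2^{1-j}$, it spends time at least $\tau_j$ in $K_j$ before leaving the disc. By Runge's theorem, choose h with
$$\cosh(\operatorname{Re}h)\ge\max\{\tau_j^{-1/2},\,(r_j'-r_j)^{-1}\}\quad\text{on }K_j .$$

A divergent path either crosses infinitely many of the annuli inside $K_j$, or visits all but finitely many of the gaps, which alternate between opposite sides of the disc. So the metric is complete. The lifetime of its Brownian motion is $\int\cosh^2(\operatorname{Re}h(B_t))\,dt$, taken up to the exit time from the disc. By the Borel–Cantelli lemma this is almost surely infinite.

After scaling and translating into the slab, we obtain a complete, stochastically complete surface with |H| ≤ 1 that lies in a horoball of ℍ³ but not in a horosphere.

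**The Ricci bound.** As noted in [BCP], the slices of $dt^2+e^{-2t}g_{\mathbb T^2}$ show that the nonexistence statement in Theorem 3 fails for Ric ≥ −2.
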